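\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tG}{\tilde G}
\newcommand{\tV}{\tilde V}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Molecular frameworks with forced symmetry:\\ Global rigidity for reflections and rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which generic molecular frameworks in $3$-space are globally rigid when they are required to keep a rotational symmetry of finite order. We do the same for a reflection, except for molecules made of two mirror-image halves joined by just two bonds. The results include body-hinge frameworks, and the conditions can be tested in polynomial time. The proof replaces a second realization by a linear system of invariant quadrics containing the graph, and classifies the small systems at which a natural reduction stops.
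\end{abstract}

\section{Introduction}
A \emph{molecular framework} is a structure in space made of \emph{atoms} joined by \emph{bonds}. The length of each bond is fixed, and so is the angle between any two bonds at an atom. What remains is the freedom to twist about the bonds. Suppose that the structure is symmetric under a point group $\Gamma$. It is \emph{globally rigid} with forced symmetry if every $\Gamma$-symmetric structure with the same lengths and angles is congruent to it.

Malestein and Theran \cite{MT} characterized generic rigidity in the plane under a forced rotation or reflection. Here we take the same two kinds of group in dimension three, and ask when the realization is unique. For body-hinge and molecular frameworks this problem was posed by Cruickshank, Kir\'aly, Schulze and Tanigawa \cite{CKST}.

\subsection{The algebraic setup and combinatorial model}
Throughout, $\Gamma\subset\mathrm{O}(3)$ is generated either by a rotation of order $k\ge2$ about the vertical axis, or by the reflection $\sigma$ in a horizontal plane, the \emph{mirror}. For a subgroup $\Gamma'$, let $c(\Gamma')$ be the dimension of its centralizer in the Euclidean group. This is $6$ for the trivial group, $2$ for a rotation group and $3$ for a reflection. We write $c=c(\Gamma)$.

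A \emph{molecule} is a finite connected simple graph $\tG$ with vertex set $\tV$, together with an action of $\Gamma$ and an invariant set of \emph{locked} edges. The other edges are \emph{hinges}. We require that all degrees are at least $2$, that $\tG$ is not a cycle, and that $v$ and $\gamma v$ are at distance at least $3$ for all $v$ and all $\gamma\ne1$. The last condition says that the action is free and the quotient $G$ is simple. As in \cite{MT}, coloring the edges of $G$ by elements of $\Gamma$ encodes $\tG$.

An invariant partition $\cP$ of $\tV$ is \emph{admissible} if each part induces a connected subgraph and each \emph{crossing} edge, meaning an edge between different parts, is a hinge. The \emph{body} $X_P$ of a part $P$ consists of $P$ and its neighbors. Let $M_\cP$ be the union of the complete graphs on the bodies. The \emph{molecular graph} is $M=M_{\cP_0}$, where $\cP_0$ is the finest admissible partition. If nothing is locked, then $M$ is the square $\tG^2$. If the hinges are pairwise disjoint, then $M$ is a body-hinge graph.

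A configuration of \emph{joints} $p:\tV\to\R^3$ is \emph{symmetric} if $p_{\gamma i}=\gamma p_i$. It is \emph{generic} if, in addition, the coordinates of a set of orbit representatives are algebraically independent over $\mathbb Q$. For an invariant graph $H$ on $\tV$, the framework $H(p)$ is \emph{globally rigid} if every solution $q$ of
\begin{align}
\|q_i-q_j\|^2&=\|p_i-p_j\|^2 &&\text{for all } ij\in E(H),\\
q_{\gamma i}&=\gamma q_i &&\text{for all } \gamma\in\Gamma,\ i\in\tV
\end{align}
is congruent to $p$. A \emph{molecular framework} is one of the form $M(p)$.

\subsection{Main Theorems}
Let $e(\cP)$ be the number of orbits of crossing edges. Let $d(\cP)=\sum c(\Gamma_P)$, where $P$ runs over orbit representatives of the parts and $\Gamma_P$ is the stabilizer of $P$. A molecule is \emph{overbraced} if
\begin{equation}\label{eq:count}
5e(\cP)>d(\cP)-c
\end{equation}
for every admissible partition with at least two parts. In words, the hinge constraints always outnumber the symmetric degrees of freedom of the bodies.

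\begin{theorem}\label{thm:rot}
Let $\Gamma$ be generated by a rotation. A generic molecular framework is globally rigid if and only if $M$ is $4$-connected and the molecule is overbraced.
\end{theorem}

A molecule with reflection symmetry is \emph{split} if deleting a single orbit of hinges leaves two components that are exchanged by $\sigma$.

\begin{theorem}\label{thm:ref}
Let $\Gamma$ be generated by a reflection, and suppose that the molecule is not split. A generic molecular framework is globally rigid if and only if $M$ is $4$-connected, the molecule is overbraced, and no orbit of hinges disconnects $\tG$.
\end{theorem}

In particular, the answer is the same for all generic $p$. By Proposition~\ref{prop:pack} it can be found in polynomial time.

\paragraph{Remark}
Split molecules behave differently. Section~\ref{sec:remarks} describes two of them, both overbraced and with $M$ $4$-connected, of which only one is globally rigid. We do not characterize the split case, and we do not treat other point groups.

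\subsection{Stresses and witnesses}
Write $\bp_i=(1,p_i)\in\R^4$ and identify $\R^3$ with $\{0\}\times\R^3$. Two irreducible real representations of $\Gamma$ occur in $\R^4$, and both occur in $\R^3$. One is trivial. The other is $\K=\R$ with the sign action if $|\Gamma|=2$, and $\K=\C$ with the rotation action otherwise. By a \emph{module} we mean a finite direct sum of copies of these two.

Let $\pi:F\to\R^4$ be a surjection of modules with kernel $N\ne0$. Let $y:\tV\to F$ be equivariant, with $\pi y_i=\bp_i$, and suppose that the $y_i$ span $F$. Denote by $I$ the space of invariant symmetric bilinear forms $Q$ on $F$ such that
\[
Q(y_i,y_j)=0\qquad\text{whenever $i=j$ or $ij\in E(H)$.}
\]
We call $(F,y)$ a \emph{witness} for $H$ if every invariant symmetric form on $N$ is the restriction of a member of $I$. We will work under the hypothesis
\begin{equation}\tag{C}\label{eq:C}
\text{$\Gamma$ is a rotation group, or no orbit of hinges disconnects $\tG$.}
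\end{equation}

\begin{theorem}\label{thm:wit}
Assume \eqref{eq:C}, let $H\supseteq M$ be invariant, and let $p$ be generic. Then $H(p)$ is globally rigid if and only if $H$ has no witness.
\end{theorem}

The advantage of a witness over a second realization is that it has quotients. An equilibrium stress passing through a body with few hinges singles out a vector $z\in N$. Dividing by the module that $z$ generates gives a witness for a larger graph. This reduction stops when $z$ generates all of $N$, and we show that the molecule then has a small cut.

\subsection{Related work}
Without symmetry, Hendrickson \cite{H} gave necessary conditions for generic global rigidity. They are sufficient in the plane \cite{C,JJ}, but not in space. Body-bar frameworks were characterized by Connelly, Jord\'an and Whiteley \cite{CJW}, who also conjectured that $4$-connectivity and a strict count govern the molecular case. Body-hinge frameworks were characterized by Jord\'an, Kir\'aly and Tanigawa \cite{JKT}. Sufficient conditions for graphs covered by cliques appear in \cite{JJV}.

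Local rigidity of molecules was settled by Katoh and Tanigawa \cite{KT}, and symmetric versions of their theorem were conjectured in \cite{PRSSW}. We use neither. Our count in Section~\ref{sec:minimal} does follow the idea, used in \cite{KT}, of looking for adjacent bodies with two hinges each.

With forced symmetry, the counts behind \eqref{eq:count} come from Tanigawa's theorem on local rigidity of body-bar frameworks \cite{T}. The closest earlier work is \cite{CKST}. It extends Hendrickson's redundancy condition and characterizes globally rigid symmetric body-bar frameworks, leaving body-hinge and molecular frameworks open.

Theorem~\ref{thm:wit} builds on Connelly's stress argument \cite{C}, and on the shared stress kernel and mod $2$ degree argument of Gortler, Healy and Thurston \cite{GHT}. Adding edges that the stress kernel determines is also the theme of \cite{Ga}. With symmetry, the space of configurations modulo congruence can have a boundary. Then the degree argument needs more input, which we get from the molecular structure.

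\subsection{Notations and terminology}
From now on $p$ is a fixed generic configuration. The coordinates of $\R^3$ are $x_1,x_2,x_3$, with $x_3$ vertical. The set $A_v$ consists of $v$ and its neighbors in $\tG$. It is a clique of $M$, and its members lie in different orbits. A part is \emph{free} if its stabilizer is trivial, and $P(v)$ is the part containing $v$. We identify symmetric bilinear forms with quadratic forms. In a witness, $\hat X$ is the span of $\{y_i:i\in X\}$, and forms on $\R^4$ are regarded as forms on $F$ by means of $\pi$.

\section{Overbraced molecules and small cuts}

\subsection{A decomposition characterization}
A connected subgraph of $G$ is \emph{balanced} if it lifts to disjoint copies of itself. Following \cite{MT}, a \emph{cone-$(1,1)$ graph} is a spanning subgraph in which every component has exactly one cycle and is not balanced. Let $G^+$ be obtained from $G$ by taking five copies of each hinge and seven of each locked edge.

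\begin{prop}\label{prop:pack}
A molecule is overbraced if and only if, after deleting any one edge, $G^+$ contains $c$ spanning trees and $6-c$ cone-$(1,1)$ graphs, all edge-disjoint.
\end{prop}
\begin{proof}
Let $G$ have $n$ vertices. Let $J$ be a spanning subgraph of $G^+$ with $\kappa$ components, of which $\kappa_0$ are balanced. Its rank is $n-\kappa$ in the graphic matroid and $n-\kappa_0$ in the frame matroid, whose independent sets of size $n$ are the cone-$(1,1)$ graphs \cite{Z}. By the Matroid Union Theorem \cite{EF}, an edge set contains the required subgraphs if and only if, for every $J$, it has at least
\[
c(\kappa-1)+(6-c)\kappa_0=d(\cP)-c
\]
edges outside $J$. Here $\cP$ is the partition into components of the lift of $J$. So the condition in the statement says that more than $d(\cP)-c$ edges of $G^+$ cross each invariant partition into at least two connected parts.

For admissible partitions this is \eqref{eq:count}. The other cases follow from these, because merging along an orbit of locked edges lowers the number of crossing edges of $G^+$ by at least $7$ and lowers $d(\cP)$ by at most $6$.
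\end{proof}

\subsection{Cuts with three ends}
For $P\subset\tV$, let $\partial P$ be the set of all ends of edges of $\tG$ that leave $P$.

\begin{lemma}\label{lem:cut}
If $M$ is not $4$-connected, there is a set $P\not\subseteq\partial P$ such that only hinges leave $P$, $2\le|\partial P|\le3$, and the translates of $P\cup\partial P$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Call $P$ a \emph{side} if only hinges leave it, $|\partial P|\le3$, and neither $P$ nor its complement $P^c$ lies in $\partial P$. Suppose that a set $Y$ of at most three vertices separates $M$, and let $X$ be a component of $M-Y$. The union of the parts of $\cP_0$ whose bodies meet $X$ has its boundary in $Y$, and is a side. Take a smallest side $P$. Then $|P|\le|P^c|$.

The edges leaving $P$ form a path with one or two edges. So $\partial P$, $P\cup\partial P$ and $P^c\cup\partial P$ are all connected, and $\gamma\partial P$ is disjoint from $\partial P$ for $\gamma\neq1$. Hence $\gamma\partial P$ lies in $P$ or in $P^c$. In the first case $P^c\cup\partial P$ misses $\gamma\partial P$, and so lies in $\gamma P$ or in $\gamma P^c$. It is too large for either.

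Thus $\gamma\partial P$ misses $P\cup\partial P$ for all $\gamma\ne1$. The connected set $P\cup\partial P$ then lies in $\gamma P$ or in $\gamma P^c$. It lies in $\gamma P^c$, because $\partial P$ misses $\gamma P$.
\end{proof}

\section{Witnesses}
In this section we prove Theorem~\ref{thm:wit}, which combines Propositions \ref{prop:stress} and~\ref{prop:degree}. Fix an invariant graph $H\supseteq M$.

\subsection{Genericity}
\begin{lemma}\label{lem:gp}
\begin{itemize}
\item[(a)] No three joints are collinear. The ends of an edge of $\tG$ differ in every coordinate, and are not coplanar with the vertical axis.
\item[(b)] An invariant plane meets at most one orbit of joints for a rotation, and at most two for a reflection. The mirror contains no joint.
\item[(c)] A plane that contains four joints is invariant.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) are immediate from genericity. In (c), no orbit can contribute exactly one of the four joints. If they all lie in one orbit, then $\Gamma$ is a rotation group and the plane is horizontal. Otherwise they form two pairs. For a reflection the plane is then vertical. For a rotation the pairs span horizontal lines with different heights and directions, which are not coplanar.
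\end{proof}

So every body either is a triangle or affinely spans $\R^3$. Since $\tG$ has a vertex of degree at least $3$, the graph $M$ contains a \emph{tetrahedron}, that is, a clique of four affinely independent joints.

\begin{lemma}\label{lem:clique}
In a witness for $H$, the map $\pi$ is injective on $\hat X$ for every clique $X$ of $H$.
\end{lemma}
\begin{proof}
Every $Q\in I$ vanishes on $\hat X$, and some $Q\in I$ is positive definite on $N$.
\end{proof}

\subsection{The stress witness}
Let $m$ send a symmetric configuration to its squared edge lengths in $H$. For an invariant vector $\omega\in\R^{E(H)}$, define $(\Omega f)_i=\sum_j\omega_{ij}(f_i-f_j)$. We call $\omega$ a \emph{stress} if $\Omega p=0$. Among invariant vectors, the stresses form the orthogonal complement of the image of $dm_p$. Thus an invariant vector $\ell$ is orthogonal to all stresses if and only if
\begin{equation}\label{eq:strain}
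\ell_{ij}=\ip{p_i-p_j}{u_i-u_j}\qquad\text{for all } ij\in E(H),
\end{equation}
for some symmetric $u:\tV\to\R^3$.

The rank of $dm$ is constant near $p$. So if $H(p)$ is globally rigid, it is \emph{infinitesimally rigid}: every symmetric solution of \eqref{eq:strain} with $\ell=0$ comes from an infinitesimal isometry.

Let $K$ be the largest module of functions on $\tV$ that is annihilated by $\Omega$ for every stress. It contains the $4$-dimensional module $U$ of affine functions of $p$.

\begin{prop}\label{prop:stress}
If $K=U$, then $H(p)$ is globally rigid. Otherwise $F=K^*$, with $y_i$ the evaluation at $i$, is a witness, and $\Omega y=0$ for every stress.
\end{prop}
We call this the \emph{stress witness}.
\begin{proof}
The first statement is Connelly's argument. The Zariski closure of the image of $m$ is defined over the algebraic numbers, and $m(p)$ is a generic point of it. So $m(p)$ is a smooth point, and its tangent space is the image of $dm_p$. If $m(q)=m(p)$, the image of $dm_q$ lies in this tangent space, and hence $\Omega q=0$ for all stresses. If $K=U$, then $q$ is an affine image of $p$. The affine map preserves the lengths in a tetrahedron, so it is an isometry.

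Now let $K\ne U$, and let $\pi$ be dual to the inclusion of $U$. Extend a given invariant form on $N$ to an invariant form $Q'$ on $F$, and put $\ell_{ij}=Q'(y_i-y_j,y_i-y_j)$. For suitable $f^a,g^a\in K$ we have $\ell_{ij}=\sum_a(f^a_i-f^a_j)(g^a_i-g^a_j)$. So $\ell$ is orthogonal to all stresses, and \eqref{eq:strain} holds for some symmetric $u$.

We claim that the coordinates of $u$ lie in $K$. Fix a stress $\omega$, and move $p$ with any symmetric velocity $\dot p$. By genericity, the space of stresses and the space $K$ have constant dimension and vary smoothly near $p$. So $\omega$, $f^a$ and $g^a$ can be continued along the motion. Differentiating $\sum_a\ip{\Omega f^a}{g^a}=0$ gives $\sum\dot\omega_{ij}\ell_{ij}=0$, that is, $\ip{\dot\Omega p}{u}=0$. Since $\dot\Omega p=-\Omega\dot p$, we get $\ip{\dot p}{\Omega u}=0$. Taking $\dot p=\Omega u$ proves the claim.

Thus $p$ and $u$ are both given by equivariant linear maps $F\to\R^3$. The invariant quadratic form $Q''=Q'-\ip pu$ agrees with $Q'$ on $N$, and vanishes on $y_i-y_j$ for all edges. Put $\psi_i=Q''(y_i,y_i)$. Then $2Q''(y_i,y_j)=\psi_i+\psi_j$ whenever $i=j$ or $ij\in E(H)$. It follows that $(\Omega\psi)_i=2Q''(y_i,(\Omega y)_i)=0$. So the invariant function $\psi$ is in $K$. The form $Q''-\mathbf1\cdot\psi$, where $\mathbf 1\in U$ is the constant function, lies in $I$ and has the given restriction to $N$.
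\end{proof}

\subsection{Irreducible kernels}
\begin{lemma}\label{lem:irr}
Assume \eqref{eq:C}. There is no witness in which $N$ is irreducible.
\end{lemma}
\begin{proof}
Take $Q\in I$ positive definite on $N$, and use it to split $F=\R^4\oplus N$ orthogonally. Write $y_i=(\bp_i,f_i)$. There is an invariant form $B$ on $\R^4$ with $\ip{f_i}{f_j}=B(\bp_i,\bp_j)$ whenever $i$ and $j$ lie in a common body of $\cP_0$. A tetrahedron shows that $B$ is positive semidefinite of rank at most $\dim N$. Let $W=\R^4/\ker B$, and call an edge of $\tG$ \emph{singular} if its ends do not span $W$.

If $\dim W=2$, then $k\ge3$, and $\ker B$ is the axis or the horizontal line at infinity. If $\dim W=1$, then $\ker B$ is an invariant plane, possibly at infinity. By Lemma~\ref{lem:gp}, there is no singular edge for a rotation, and at most one orbit of them for a reflection.

In particular each body $X_P$ spans $W$. So on $X_P$, the map $f$ is given by a unique linear isometry $g_P:W\to N$. Parts joined by a nonsingular edge have the same $g_P$, so by \eqref{eq:C} all the $g_P$ agree. Then the $y_i$ span only a $4$-dimensional space, a contradiction.
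\end{proof}

\subsection{The degree argument}
\begin{prop}\label{prop:degree}
Assume \eqref{eq:C}. If $H$ has a witness, then $H(p)$ is not globally rigid.
\end{prop}
The rest of this section is the proof. Suppose that $H$ has a witness and that $H(p)$ is globally rigid.

\paragraph{A map between spaces of equal dimension}
The module $F^0=\pi^{-1}(\R^3)$ is spanned by the differences $y_i-y_j$ along edges of $\tG$. Let $\Phi$ be the space of equivariant linear maps $F^0\to\R^3$, and let $\phi_0\in\Phi$ be the restriction of $\pi$. Each $\phi\in\Phi$ gives a symmetric configuration $\phi(y_i-\bar y)$, where $\bar y$ is the average of the $y_i$. For $\phi_0$ this is a translate of $p$. We regard $m$ as a map on $\Phi$. It is proper, since the sum of its coordinates is a positive definite quadratic form.

Let $L$ be the space of vectors $(Q'(y_i-y_j,y_i-y_j))_{ij\in E(H)}$, for invariant forms $Q'$ on $F^0$. It contains $m(\Phi)$. Subtracting a member of $I$ from $Q'$ does not change the vector, so we may take $Q'$ to vanish on $N$. Such a form is $\ip{\phi_0}{\phi}$ for some $\phi\in\Phi$. Hence $dm_{\phi_0}$ maps $\Phi$ onto $L$.

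The centralizer $C$ of $\Gamma$ in $\mathrm O(3)$ is compact and $1$-dimensional. It acts freely on $\Phi\setminus\Sigma$, where $\Sigma$ is the set of maps that are not surjective. By infinitesimal rigidity, the kernel of $dm_{\phi_0}$ is the tangent space of $C\phi_0$. So $\dim L=\dim\Phi-1$. By global rigidity, the whole fiber of $m$ through $\phi_0$ is $C\phi_0$.

Let $\cO\subset L$ be a connected open set that contains $m(\phi_0)$ and misses $m(\Sigma)$. Then $m^{-1}(\cO)/C\to\cO$ is a proper smooth map between manifolds of the same dimension. It has a regular value with one preimage. Its mod $2$ degree is therefore $1$, and it is onto. Since squared lengths are nonnegative,
\begin{equation}\label{eq:pos}
\text{no vector in $\cO$ has a negative entry.}
\end{equation}

The vertical line and the horizontal plane are the two isotypic components of $\R^3$. Let $a$ and $b$ be the multiplicities in $F^0$ of the corresponding irreducibles. In $\R^3$ these multiplicities are $1$ and $b_0$, where $b_0=2$ if $|\Gamma|=2$ and $b_0=1$ otherwise. Then $\dim L=a+2b-1$. By Lemma~\ref{lem:irr}, $(a-1)+(b-b_0)\ge2$.

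\paragraph{Both irreducibles occur in $N$}
Suppose that $a>1$ and $b>b_0$. The maps with zero vertical part have image under $m$ of dimension at most $2b-1$. For the maps whose horizontal part is not onto, the image has dimension at most $a+b$ if $|\Gamma|=2$, and at most $a$ otherwise. So the closed semialgebraic set $m(\Sigma)$ has codimension at least $2$ in $L$. Its complement is connected and dense, and contains $m(\phi_0)$. This contradicts \eqref{eq:pos}.

\paragraph{Only one irreducible occurs in $N$}
Fix a tetrahedron $\Delta$, and let $D\subset F^0$ be the $3$-dimensional span of its edge vectors. Let $\cO$ consist of the vectors in $L$ whose six entries on $\Delta$ are the squared lengths of a nondegenerate tetrahedron. This set is open and convex, and misses $m(\Sigma)$. By \eqref{eq:pos} it contains no line. Hence a vector of $L$ that vanishes on $\Delta$ is zero.

It follows that an equivariant map from $F^0$ to an irreducible is determined by its restriction to $D$. So $a,b\le3$, and for an irreducible of multiplicity $3$ every real linear map on $D$ is such a restriction. The possibilities are $(a,b)=(3,b_0)$, and $(a,b)=(1,3)$ with $k\ge3$. If $a=3$, the squares of the linear forms on $D$ show that $\dim L\ge6$, and so $|\Gamma|=2$.

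Put $x=x_1$ if $a=3$, and $x=x_3$ if $b=3$. There is an equivariant map $\phi$ to the irreducible of multiplicity $3$ that equals $x$ on $D$. The invariant form $|\phi|^2-x^2$ vanishes on the edges of $\Delta$, and hence on all edges. So on the edge vectors of each clique $A_v$ we have $\phi=\epsilon_vx$, with $|\epsilon_v|=1$. By Lemma~\ref{lem:gp}(a), adjacent vertices have the same $\epsilon_v$. Thus $\phi$ is a nonzero multiple of $x$ on $F^0$. This is impossible, because $\phi$ and $x$ are supported on different isotypic components. \hfill$\square$

\section{Folds}
In this section we assume \eqref{eq:C}, that $M$ is $4$-connected, and that the molecule is overbraced. An invariant graph $H\supseteq M$ is \emph{critical} if it is maximal subject to $H(p)$ not being globally rigid. We will prove:

\begin{prop}\label{prop:absorb}
Let $H$ be critical, and fix a witness for it. Let $X$ be a clique and $x$ a vertex. If $Q(y_x,Y)=0$ for some $3$-dimensional subspace $Y\subseteq\hat X$ and all $Q\in I$, then $X\cup\{x\}$ is a clique. In particular, the union of two cliques with three common vertices is a clique.
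\end{prop}

A \emph{fold} in a witness is a subspace $T\subseteq F$ with $\pi(T)=\R^4$ and $T\cap N=\R z\ne0$, such that
\begin{equation}\label{eq:fold}
Q|_T=Q(z,z)\,(\mu^2-\lambda^2)\qquad\text{for all } Q\in I.
\end{equation}
Here $\mu$ is a fixed linear form on $T$ with $\mu(z)=1$, and $\lambda$ is a fixed linear form on $\R^4$.

\begin{prop}\label{prop:terminal}
In a witness for $M$, the vector $z$ of a fold does not generate $N$.
\end{prop}
The same statement holds for witnesses of any $H\supseteq M$, and we prove it in that form.

\subsection{Proof that Proposition \ref{prop:terminal} implies Proposition \ref{prop:absorb}}
Let $H'$ be $H$ together with the orbits of all edges from $x$ to $X$, and suppose that $H'\ne H$. By Theorem~\ref{thm:wit}, $H'$ has no witness. If $\hat X=Y$ or $y_x\in\hat X$, the given witness would be one. So $\pi$ maps $\hat X$ isomorphically onto $\R^4$, and $y_x\in\hat X+z$ for some nonzero $z\in N$.

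Let $T=\hat X\oplus\R z$. Every $Q\in I$ vanishes on the two distinct hyperplanes $\hat X$ and $Y+\R y_x$ of $T$. Neither contains $z$, since some $Q$ is positive definite on $N$. We can therefore write their equations as $\mu\pm\lambda=0$, with $\mu(z)=1$ and $\lambda(z)=0$. Then \eqref{eq:fold} holds. By Proposition~\ref{prop:terminal}, the module $N'$ generated by $z$ is not all of $N$.

Given an invariant form on $N/N'$, pull it back to $N$ and extend it to $Q\in I$. Then $Q(z,N)=0$, and $Q|_T=0$ by \eqref{eq:fold}. Since $F=T+N$, the vector $z$ lies in the radical of $Q$. By invariance so does $N'$. Hence $F/N'$ is a witness for $H$. In it we have $y_x\in\hat X$, so it is a witness for $H'$, a contradiction.

For the last statement, let $Y$ be spanned by the three common vertices, which are not collinear. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:terminal}}
Suppose that $z$ generates $N$. As $\Gamma$ is cyclic, each irreducible occurs in $N$ at most once. By Lemma~\ref{lem:irr}, $N=\R\oplus\K$. Choose coordinates $(\alpha,\beta)$ on $N$ with $z=(1,1)$.

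\paragraph{Two quadrics}
Take $Q_1\in I$ restricting to $|\beta|^2-\alpha^2$ on $N$. Extend $\alpha$ and $\beta$ to $F$ by making them zero on the $Q_1$-orthogonal complement of $N$. Then
\[
Q_1=|\beta|^2-\alpha^2-B_1
\]
for an invariant form $B_1$ on $\R^4$. By \eqref{eq:fold}, $Q_1$ vanishes on $T$. Pairing with $z$ gives $\re\beta=\alpha$ on $T$. The restriction $\nu$ of $\im\beta$ to $T$ vanishes at $z$, so it is a linear form on $\R^4$, and $B_1=\nu^2$. If $|\Gamma|=2$, then $\nu=0$. If $k\ge3$, the invariance of $\nu^2$ forces $\nu$ to be invariant.

Next take $Q_0\in I$ restricting to $\alpha^2$ on $N$. By invariance,
\[
Q_0=\alpha^2+2\alpha s+2\re(\bar\beta t)+B_0,
\]
where $s:\R^4\to\R$ is invariant, $t:\R^4\to\K$ is equivariant, and $B_0$ is an invariant form on $\R^4$. If $t=0$, then $Q_0$ descends to $F/\K$ and makes it a witness, contrary to Lemma~\ref{lem:irr}. So $t\ne0$. When $|\Gamma|=2$, the same argument for $Q_0+Q_1$ and $F/\R$ shows that $s\ne0$.

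Substitute $\beta=\alpha+\sqrt{-1}\,\nu$ on $T$ and complete the square in $\alpha$. Comparison with \eqref{eq:fold} gives
\[
B_0=(s+\re t)^2-2\nu\im t-\lambda^2.
\]
Write $\lambda=s'+\re t'$, with $s'$ invariant and $t'$ equivariant. The two isotypic components of $\R^4$ are orthogonal for $B_0$, so
\begin{equation}\label{eq:mixed}
s\re t-\nu\im t=s'\re t'.
\end{equation}

If $k\ge3$, then $(\re t)^2-(\re t')^2$ is also invariant, which forces $t'=\pm t$. Since $\re t$ and $\im t$ are independent, \eqref{eq:mixed} gives $\nu=0$ and $\lambda=\pm(s+\re t)$. So $B_0=B_1=0$.

If $|\Gamma|=2$, then \eqref{eq:mixed} gives $\lambda=\tau s+t/\tau$ for some $\tau\neq0$. When $\tau^2=1$, again $B_0=B_1=0$.

\paragraph{If $B_0=B_1=0$, three vertices separate $M$}
The form $Q_1$ shows that $|\beta_i|=|\alpha_i|$ at every vertex. Where $\alpha_i\ne0$, put $\epsilon_i=\beta_i/\alpha_i$. If two such vertices are adjacent in $M$, then $Q_1(y_i,y_j)=0$ gives $\epsilon_i=\epsilon_j$. Let $X$ be a component of the subgraph of $M$ induced by these vertices, and let $\epsilon$ be the common value on $X$.

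If $j\notin X$ is adjacent to $i\in X$, then $\alpha_j=\beta_j=0$, and
\[
0=Q_0(y_i,y_j)=\alpha_i\,\bigl(s+\re(\bar\epsilon t)\bigr)(\bp_j).
\]
So the neighbors of $X$ lie on a plane. This plane is not invariant, because $t\ne0$, and $s\ne0$ when $|\Gamma|=2$. By Lemma~\ref{lem:gp}(c), $X$ has at most three neighbors. A generator $\gamma$ of $\Gamma$ changes $\epsilon$, so $\gamma X$ is a different component. This contradicts $4$-connectivity.

\paragraph{Otherwise, the molecule is a ring of four pieces}
Let $|\Gamma|=2$ and $\tau^2\ne1$. The form $Q_1=\beta^2-\alpha^2$ factors, and on the hyperplane $\beta=\epsilon\alpha$ we have
\[
Q_0=(\alpha+s+\epsilon t)^2-(\tau s+\epsilon t/\tau)^2.
\]
So for each $P\in\cP_0$, the space $\hat X_P$ lies in one of the four subspaces
\[
L_{\epsilon,\delta}:\qquad \beta=\epsilon\alpha,\quad \alpha=(\delta\tau-1)(s-\epsilon\delta t/\tau)\qquad(\epsilon,\delta=\pm1).
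\]
Their intersections satisfy
\begin{align*}
t^2&=\tau^4s^2 &&\text{on } L_{\epsilon,\delta}\cap L_{\epsilon,-\delta},\\
t^2&=\tau^2s^2 &&\text{on } L_{\epsilon,\delta}\cap L_{-\epsilon,-\delta},\\
s&=t=0 &&\text{on } L_{\epsilon,\delta}\cap L_{-\epsilon,\delta}.
\end{align*}
By Lemma~\ref{lem:gp}(b), the plane $t=0$ contains no edge of $\tG$. The generator $\gamma$ exchanges $L_{\epsilon,\delta}$ and $L_{-\epsilon,\delta}$, so it fixes no part. We can therefore label the parts equivariantly by pairs $(\epsilon,\delta)$ with $\hat X_P\subseteq L_{\epsilon,\delta}$.

A hinge between different labels either changes only $\delta$ (type 1) or changes both signs (type 2). A path from a vertex $v$ to $\gamma v$ changes $\epsilon$ but not $\delta$, so both types occur. Let $V_1$ and $V_2$ be the sets of vertex orbits met by hinges of the two types.

Up to a common scaling of $s$ and $t$, the triple $(s,t,\tau)$ depends on four parameters. Over the field that they generate, each orbit in $V_1\cup V_2$ satisfies a nontrivial equation. Each orbit in $V_1\cap V_2$ satisfies the two equations $s=t=0$. By genericity, $|V_1|+|V_2|\le4$. As $G$ is simple, each type consists of a single orbit of hinges.

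The orbit of type 2 disconnects $\tG$, which contradicts \eqref{eq:C} for a reflection. For a half-turn, delete both orbits. The components form an admissible partition with $e=2$ and with at least two orbits of free parts. So $d\ge12$, which contradicts \eqref{eq:count}. \hfill$\square$

\section{Hinge stresses}
We keep the assumptions of the previous section. The goal here is:

\begin{prop}\label{prop:nocrit}
There is no critical graph.
\end{prop}
Suppose that $H$ is critical, and take its stress witness.

\subsection{The bodies of a critical graph}
Call an edge $vw$ of $\tG$ \emph{stiff} if $A_v\cup A_w$ is a clique of $H$. Locked edges are stiff, so the components of the stiff edges form an admissible partition $\cP$. By Proposition~\ref{prop:absorb}, a clique containing $A_v$ can be enlarged by $A_w$ whenever $vw$ is stiff. Hence every body $X_P$ is a clique. As $H$ is not complete, $\cP$ has at least two parts. Moreover,
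\begin{equation}\label{eq:apart}
\text{if $P$ and $P'$ are joined by a crossing edge, then $X_P\cup X_{P'}$ is not a clique.}
\end{equation}
By Proposition~\ref{prop:absorb} again, two such bodies share only the ends of that edge. In particular, two parts are joined by at most one edge.

\subsection{From hinge stresses to linear relations}
A force $a\in\R^3$ at $p_v$ is recorded by $\bp_v\wedge a\in\Lambda^2\R^4$, which we call a \emph{force through $v$}. A \emph{hinge stress} is an equivariant assignment
\[
\theta_{vw}=-\theta_{wv}\in\bp_v\wedge\R^3+\bp_w\wedge\R^3
\]
to the directed crossing edges, such that the sum over the edges leaving each part is zero.

Let $S$ be a nonempty invariant set of crossing edges, with $e_S$ orbits. Let $d_S$ be the sum of $c(\Gamma_P)$ over the orbits of parts that meet $S$. The hinge stresses supported in $S$ form a space of dimension
\begin{equation}\label{eq:r}
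r\ge5e_S-d_S+c.
\end{equation}
Indeed, there are $5e_S$ unknowns. The sum at $P$ lies in $(\Lambda^2\R^4)^{\Gamma_P}$, which has dimension $c(\Gamma_P)$. Finally, $c$ of these equations are redundant, since the total over all parts is always zero. By \eqref{eq:count}, a nonzero hinge stress exists.

Given a hinge stress, write $\theta_{vw}=\bp_v\wedge a_{vw}-\bp_w\wedge a_{wv}$ equivariantly, with both vectors zero if $\theta_{vw}=0$. For each edge $vw$ leaving $P$, load the body $X_P$ with $a_{vw}$ at $v$ and $-a_{wv}$ at $w$. This load is in equilibrium. A triangle, or a complete graph on a spanning set, resolves every equilibrium load by tensions in its edges. By averaging over stabilizers, we choose these tensions equivariantly.

The loads on the different bodies cancel at each vertex, so the tensions add up to a stress $\omega$ of $H$. Let $[a]_P$ denote the preimage of $a$ in $\hat X_P$, which is unique by Lemma~\ref{lem:clique}. The equation $(\Omega y)_v=0$ becomes
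\begin{equation}\label{eq:rel}
\Bigl[\sum_wa_{vw}\Bigr]_{P(v)}=\sum_w[a_{vw}]_{P(w)},
\end{equation}
where the sums are over the crossing edges at $v$.

\subsection{Minimal supports}\label{sec:minimal}
Let $S$ be a minimal support of a nonzero hinge stress, and let $r$ be as in \eqref{eq:r}. By minimality, a hinge stress supported in $S$ is determined by its value on any one edge of $S$. So $r\le5$. Below, $\theta$ is any such hinge stress.

\begin{lemma}\label{lem:one}
If $vw$ is the only edge of $S$ at $v$, then $\theta_{vw}$ is a force through $w$. In particular, $r\le3$.
\end{lemma}
\begin{proof}
By \eqref{eq:rel}, $\zeta=[a_{vw}]_{P(v)}$ also lies in $\hat X_{P(w)}$. If $a_{vw}$ is not parallel to $vw$, then $y_v,y_w,\zeta$ span a $3$-dimensional subspace of $\hat X_{P(v)}\cap\hat X_{P(w)}$. Applying Proposition~\ref{prop:absorb} to each vertex of $X_{P(w)}$ then contradicts \eqref{eq:apart}. So $\bp_v\wedge a_{vw}=\bp_w\wedge a_{vw}$.
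\end{proof}

The \emph{degree} $\deg P$ of a part is the number of $\Gamma_P$-orbits of directed edges of $S$ leaving $P$. Over orbit representatives of the parts, the degrees add up to $2e_S$. A free part cannot have degree $1$. Call $P$ \emph{light} if it is free of degree $2$, or is not free and has degree $1$.

\begin{lemma}\label{lem:light}
If some part is light, then $r=1$. No edge of $S$ joins two light parts.
\end{lemma}
\begin{proof}
Let $vw\in S$ leave a light part $P$. We show that $\theta_{vw}$ is a force along a line through $w$ that does not depend on $\theta$ and does not pass through $v$. Both statements follow from this.

Suppose that $P$ is not free. Then Lemma~\ref{lem:one} applies at $v$, and the $\Gamma_P$-translates of $\theta_{vw}$ sum to zero. For a rotation, the force is therefore horizontal and meets the axis. For a reflection, it is vertical. By Lemma~\ref{lem:gp}(a), its line misses $v$.

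Suppose that $P$ is free, and let $v'w'$ be the other edge of $S$ leaving it. Then $\theta_{vw}=-\theta_{v'w'}$, and $w$ and $w'$ lie in different parts. It suffices to show that $\theta_{vw}$ is a force through $w$. By the same argument it is then a force through $w'$, and so lies along the line $ww'$, which misses $v$.

If $v\ne v'$, this is Lemma~\ref{lem:one}. If $v=v'$, the body $X_P$ is loaded only at $v$, $w$ and $w'$. Equilibrium then gives
\[
a_{vw}+a_{vw'}=\rho(p_w-p_v)+\rho'(p_{w'}-p_v)
\]
for some scalars $\rho,\rho'$. By \eqref{eq:rel}, the vector
\[
\zeta=[a_{vw}]_{P(w)}-\rho(y_w-y_v)=\rho'(y_{w'}-y_v)-[a_{vw'}]_{P(w')}
\]
lies in $\hat X_{P(w)}\cap\hat X_{P(w')}$. So $y_{w'}$ is orthogonal to $y_v$, $y_w$ and $\zeta$ for every $Q\in I$. If $a_{vw}$ is not parallel to $vw$, these three vectors are independent. Then $X_{P(w)}\cup\{w'\}$ is a clique by Proposition~\ref{prop:absorb}. It shares $v$, $w$ and $w'$ with $X_P$, which contradicts \eqref{eq:apart}. Hence $a_{vw}$ is parallel to $vw$, as required.
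\end{proof}

\subsection{Proof of Proposition \ref{prop:nocrit}}
We consider only parts that meet $S$, and count in the quotient.

\paragraph{Some part is light}
Let each edge orbit in $S$ give $3$ to a light end and $2$ to an end that is not light. By Lemma~\ref{lem:light}, it gives at most $5$ in all. Every free part receives at least $6$, and every other part at least $3$. So $5e_S\ge d_S$, and \eqref{eq:r} gives $r\ge2$. This contradicts Lemma~\ref{lem:light}.

\paragraph{No part is light}
Now \eqref{eq:r} reads
\[
r\ge c+\sum_P\bigl(\tfrac52\deg P-c(\Gamma_P)\bigr),
\]
and every term of the sum is at least $3/2$. So $r\ge4$. By Lemma~\ref{lem:one}, the subgraph $S/\Gamma$ of the simple graph $G$ has minimum degree at least $2$. Hence $e_S\ge3$.

Since $r\le5$, the sum has at most two terms, and so $d_S\le12$. Then \eqref{eq:r} forces $e_S=3$ and $d_S=12$. So there are two orbits of parts, both free and of degree $3$. But $S/\Gamma$ is a triangle, so every part has even degree. This is a contradiction. \hfill$\square$

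\section{Global rigidity of molecular frameworks}

\subsection{Proof of Theorems \ref{thm:rot} and \ref{thm:ref}}
Suppose first that $M(p)$ is globally rigid.

\paragraph{Connectivity is necessary}
If $M$ is not $4$-connected, take $P$ from Lemma~\ref{lem:cut}. The vertices of $\partial P$ lie in different orbits. By Lemma~\ref{lem:gp}, some plane contains $\partial P$ and no other joint. Reflect $P$ in this plane, and treat the translates of $P$ symmetrically. Each body moves by an isometry, but the distance from a vertex of $P\setminus\partial P$ to a vertex of $\gamma\partial P$ changes for $\gamma\ne1$. So $M$ is $4$-connected.

For a reflection, suppose that an orbit $\{h,\sigma h\}$ of hinges disconnects $\tG$. Neither edge is a bridge, since its ends would separate $M$. So there are two components, and both are invariant because the molecule is not split. Reflect one of them in the vertical plane through $h$ and $\sigma h$. This preserves the symmetry and the edge lengths. Each component has a joint off that plane, so the result is not congruent to $p$. Thus \eqref{eq:C} holds.

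\paragraph{The Maxwell direction}
Suppose that $5e\le d-c$ for an admissible partition $\cP$ with at least two parts, where $e=e(\cP)$ and $d=d(\cP)$. The framework on $H=M_\cP$ is globally rigid. So it is infinitesimally rigid, and $K=U$ by Propositions \ref{prop:stress} and~\ref{prop:degree}.

The equivariant assignments of infinitesimal isometries to the parts form a space of dimension $d$. For each crossing edge, record the difference of the two velocity fields at its two ends. This \emph{mismatch} lies in the $5$-dimensional space of pairs of velocities that preserve the length of the edge. By infinitesimal rigidity, the kernel of the mismatch map has dimension $c$. So $5e=d-c$, and every equivariant family of mismatches occurs.

Let $f$ be an invariant function on $\tV$ that is affine in $p$ on each body. Let $a_P$ be its gradient within the affine span of $X_P$. For any invariant function $g$, the velocities $u^P_i=g_ia_P$ on $X_P$ satisfy
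\[
\ip{p_i-p_j}{u^P_i-u^P_j}=(f_i-f_j)(g_i-g_j).
\]
The right side does not depend on $P$, so the mismatches of the $u^P$ preserve the lengths of the crossing edges. We cancel them by adding infinitesimal isometries. This gives a symmetric $u$ that solves \eqref{eq:strain} with $\ell_{ij}=(f_i-f_j)(g_i-g_j)$. Hence $\ip{\Omega f}{g}=0$ for every stress. Taking $g=\Omega f$ shows that $f\in K=U$. So the functions $f$ form a space of dimension at most $\dim U^\Gamma=c$.

Let there be $n_0$ orbits of free parts, of which $n'$ have spanning bodies, and $n_1$ other orbits of parts. The bodies of the latter always span. We may choose an invariant affine function on each body, and then impose agreement at both ends of each crossing edge. So the dimension above is at least
\[
3n_0+n'+cn_1-2e=c+n'+\tfrac35\bigl(n_0+c(n_1-1)\bigr),
\]
where we used $5e=6n_0+c(n_1-1)$. If $n_1\ge1$, the last term is positive because $e>0$. If $n_1=0$, then $n_0\equiv c\pmod5$, so $n_0\ge c$; also $n'\ge1$, since $M$ has a tetrahedron. In both cases the dimension exceeds $c$. This contradiction shows that the molecule is overbraced.

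\paragraph{The Laman direction}
Conversely, assume the conditions of either theorem. If $M(p)$ were not globally rigid, then $M$ would be contained in a critical graph. By Proposition~\ref{prop:nocrit} there is none. \hfill$\square$

\subsection{Split molecules}\label{sec:remarks}
We finish with the two examples mentioned in the introduction. Let $\Gamma$ be generated by $\sigma$. In both, the hinges are pairwise disjoint and every body has at least five vertices.

In the first, $\cP_0$ has two parts $P$ and $\sigma P$, joined by one orbit of hinges. The body $X_P$ contains a pair $v,\sigma v$, so it determines the mirror. The framework is therefore globally rigid.

In the second, $\cP_0$ has four parts $P,P',\sigma P,\sigma P'$, joined in this cyclic order by hinges $h_1,h_2,\sigma h_1,\sigma h_2$. Again $M$ is $4$-connected and the molecule is overbraced, since $10>12-3$ and $5>6-3$.

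Let $o$ be the point where the line of $h_2$ meets the mirror. Let $\rho$ be the reflection in the plane through $h_1$ and $o$. There is a reflection $\sigma'$ fixing $o$ that agrees with $\rho\sigma$ on the line of $\sigma h_2$. Move the four bodies by
\[
1,\qquad\rho,\qquad\sigma'\sigma,\qquad\sigma'\rho\sigma.
\]
Consecutive isometries agree on the common hinge, so all lengths are preserved. The new configuration is symmetric under $\sigma'$, and hence congruent to one that is symmetric under $\sigma$. Both $h_2$ and $\sigma h_2$ are skew to $h_1$, so each has an end off the plane of $\rho$. The distance between these two ends changes. This framework is not globally rigid.

\end{document}
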